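\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{{}^{\mathrm t}}
\newcommand{\pd}[1]{\partial_{#1}}
\newcommand{\hh}{{\mathrm h}}
\newcommand{\vv}{{\mathrm v}}
\newcommand{\dd}{{\mathrm d}}

\begin{document}
\title[Discrete indefinite proper affine spheres]{A global explicit formula for discrete indefinite proper affine spheres}
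\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite formula which constructs every discrete indefinite proper affine sphere, on its whole domain, from two discrete plane curves. Its denominator is a Pfaffian, and this Pfaffian determines exactly where the associated Birkhoff decomposition exists. The same formula represents all smooth indefinite proper affine spheres. It follows that these are limits of discrete ones, with an error of second order.
\end{abstract}

\maketitle

\section*{Introduction}

Affine spheres go back to Tzitzeica \cite{Tz}. Those with indefinite metric fall into two classes. The improper ones are governed by the Liouville equation, and Blaschke \cite{Bl} wrote all of them down in terms of two plane curves. The proper ones are governed by the Tzitzeica equation, which is a much harder soliton equation. Leznov and Saveliev \cite{LS} obtained general solutions of affine Toda equations, of which it is one, from the representation theory of graded Lie algebras. Dorfmeister and Eitner \cite{DE} gave a local Weierstrass type representation of the surfaces, which requires a Birkhoff decomposition at every point.

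Both classes have integrable discretizations. The proper case is due to Bobenko and Schief \cite{BS1,BS2}, who found the discrete Tzitzeica equation and its trilinear form for a $\tau$ function. The improper case is due to Matsuura and Urakawa \cite{MU}. Kobayashi and Matsuura \cite[Theorem 2.2]{KM} proved that, near a base point, a discrete indefinite affine sphere is obtained from four sequences, its normalized potentials, by a Birkhoff decomposition. In the improper case they computed the decomposition and arrived at a formula in two discrete plane curves \cite[Corollary 2.7]{KM}, whose singularities were later studied in \cite{VC1}. In the proper case their theorem is local and implicit. It does not say at which lattice points the decomposition exists, and it gives no expression for the surface or for its cubic form (see \cite[Remark 2.3]{KM}).

In this paper we settle these points for proper affine spheres. To two arbitrary discrete plane curves we attach two finite skew-symmetric matrices $P(n)$ and $Q(m)$, each depending on one curve only, and a Pfaffian $\tau^m_n$ built from them. We prove the following.
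\begin{itemize}
\item An explicit map $f^m_n$, with denominator $\tau^m_n$, is a discrete indefinite proper affine sphere away from its singularities, and its metric and cubic form are explicit. Every such sphere arises in this way on its whole rectangle of definition, which may be $\Z^2$ (Theorem \ref{thm:main}).
\item The Birkhoff decomposition of \cite{KM} exists at $(n,m)$ if and only if $\tau^m_n$ and $\tau^m_{n+1}\tau^{m+1}_n-\tau^m_n\tau^{m+1}_{n+1}$ are both nonzero (Corollary \ref{cor:KM}). A convexity condition on the curves guarantees this on an entire quadrant (Corollary \ref{cor:regular}).
\item The same formula, now an absolutely convergent series, represents every smooth indefinite proper affine sphere on a coordinate rectangle (Theorem \ref{thm:smooth}). Inscribed polygons yield discrete spheres which converge to it with error $O(\epsilon^2+\delta^2)$ (Theorem \ref{thm:limit}). The general theory of \cite{BMS} for discrete hyperbolic systems gives errors of first order.
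\end{itemize}
The formulas for improper affine spheres reappear as the leading terms of ours.

Several ideas are taken from earlier work. The separation of variables is that of \cite{DE,KM}. Detecting the big cell by a determinant is due to Segal and Wilson \cite{SW}, and Pfaffian $\tau$ functions are familiar from the BKP hierarchy \cite{DJKM} and from iterated Moutard transformations \cite{NS}. The expression of the data as quotients of an unspecified $\tau$ function is in \cite{BS1,BS2}; here that function is computed. Interpolation of discrete asymptotic nets by quadrics is developed in \cite{HR,VC2}. Our starting point is that, after a change of grading, the discrete potentials of \cite{KM} are exactly the smooth potentials of two polygons. One computation therefore covers both theories.

Section \ref{sc:smooth} solves the factorization problem for piecewise smooth curves and derives the smooth formula. Section \ref{sc:discrete} specializes to polygons, proves the main theorem and its consequences, and ends with examples.

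\section{Indefinite proper affine spheres}\label{sc:smooth}

\subsection{Preliminaries}

We put the center at the origin, normalize the affine mean curvature to $H=-1$, and use asymptotic coordinates. An \emph{indefinite proper affine sphere} is then a smooth map $f(u,v)\in\R^3$ such that $\omega=\det[\pd uf,\pd vf,f]$ has no zeros, $\pd u^2f$ and $\pd v^2f$ are tangent to $f$, and
\begin{equation}\label{eq:gauss}
\pd u\pd vf=\omega f.
\end{equation}
Its affine metric is $2\omega\,dudv$ and its cubic form is $A\,du^3+B\,dv^3$, where
\[
A=\det[\pd uf,\pd u^2f,f],\qquad B=\det[\pd v^2f,\pd vf,f].
\]
We impose no sign on $\omega$.

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and identify $\R^2$ with the span of $e_1,e_2$. For $w\in\R^2$ set
\[
Z_\pm(w)=\begin{bmatrix}0&0&w_1\\0&0&w_2\\ \mp w_2&\pm w_1&0\end{bmatrix}.
\]
Thus $Z_\pm(w)e_3=w$ and $Z_\pm(w)\tilde w=\pm\det[w,\tilde w]\,e_3$ for $\tilde w\in\R^2$. In particular $Z_\pm(w)w=0$ and $Z_\pm(w)^3=0$. For a $2\times2$ matrix $K$ we write $\hat K=\diag(K,1)$. If $K\in\SL_2\R$, then $\hat K^{-1}Z_\pm(w)\hat K=Z_\pm(K^{-1}w)$.

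Throughout this section $\gamma_1(u)$ and $\gamma_2(v)$ are plane curves on intervals $I_1,I_2$ containing $0$, with $\gamma_1(0)=\gamma_2(0)=0$. They are continuous, and smooth on each closed piece of a locally finite subdivision. Their velocities may vanish. A product of two such pieces is called a \emph{cell}, and derivatives are always taken within a cell.

\subsection{Loop group description}

Let $\cA$ be the Banach algebra of series $\sum_{k\in\Z}X_k\lambda^k$ of real $3\times3$ matrices with $\sum|X_k|<\infty$, such that $X_k$ preserves the subspaces $\R^2$ and $\R e_3$ for even $k$ and maps each into the other for odd $k$. Let $\cA^+$ and $\cA^-$ be the subalgebras with $k\ge0$ and $k\le0$.

For $i\in\Z$, let $[i]\in\{1,2,3\}$ be congruent to $i$ modulo $3$, let $d(i)$ be the integer nearest to $2i/3$, and put $E_i=\lambda^{d(i)}e_{[i]}$. So $E_{-2},\dots,E_3$ are
\[
\lambda^{-1}e_1,\quad\lambda^{-1}e_2,\quad e_3,\quad\lambda e_1,\quad\lambda e_2,\quad\lambda^2e_3 .
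\]
The algebra $\cA$ acts on the space $\cH$ of series $\varphi=\sum\varphi_iE_i$ with real, absolutely summable coefficients. We have $\cH=\cH_-\oplus\R e_3\oplus\cH_+$ according to the sign of $i$, and we denote the projections onto $\cH_\pm$ by $\Pi_\pm$. Define a symmetric form on $\cH$ by $\langle\varphi,\psi\rangle=\sum_i(-1)^i\varphi_i\psi_{-i}$. Its nonzero values on monomials in $\lambda$ are
\[
\langle\lambda^{2k}e_3,\lambda^{-2k}e_3\rangle=(-1)^k,\qquad
\langle\lambda^{2k+1}w,\lambda^{-2k-1}\tilde w\rangle=(-1)^{k+1}\det[w,\tilde w].
\]
These show that $\lambda Z_+(w)$ and $\lambda^{-1}Z_-(w)$ are skew for the form. Hence the solutions $F(u)\in\cA^+$ and $G(v)\in\cA^-$ of
\begin{equation}\label{eq:FG}
F'=\lambda FZ_+(\gamma_1'),\qquad G'=\lambda^{-1}GZ_-(\gamma_2'),\qquad F(0)=G(0)=\id
\end{equation}
preserve the form. They have determinant $1$ and constant term $\id$. Expand their third columns as
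\begin{equation}\label{eq:xy}
Fe_3=\sum_{i\ge0}x_i(u)E_i,\qquad Ge_3=\sum_{i\ge0}y_i(v)E_{-i}.
\end{equation}
Then $x_0=y_0=1$, $\tp[x_1,x_2]=\gamma_1$ and $\tp[y_2,y_1]=\gamma_2$. In general $x_i$ and $y_i$ are $d(i)$-fold iterated integrals of the curves. Define matrices, indexed by $i,j\ge0$, by
\begin{equation}\label{eq:PQ}
P_{ij}=\int_0^u(x_ix_j'-x_jx_i')\,du,\qquad Q_{ij}=\int_0^v(y_iy_j'-y_jy_i')\,dv,
\end{equation}
and $D=\diag(D_0,D_1,\dots)=\diag(1,-2,2,-2,2,\dots)$. The matrices $P$ and $Q$ are skew-symmetric, their entries are absolutely summable, and $P_{0j}=x_j$, $Q_{0j}=y_j$ for $j\ge1$. We set
\begin{equation}\label{eq:tau}
\tau=\sum_J\frac{\Pf P_J\,\Pf Q_J}{\prod_{j\in J}D_j}.
\end{equation}
Here $J$ runs over the finite subsets of $\{0,1,2,\dots\}$ of even cardinality, $P_J$ and $Q_J$ are the principal submatrices, and the empty set contributes $1$. Since $\sum_J|\Pf P_J|\le\prod_{i<j}(1+|P_{ij}|)$, the series converges absolutely and is analytic in $(P,Q)$. With $\tilde Q=D^{-1}QD^{-1}$ we have
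\begin{equation}\label{eq:det}
\tau^2=\det(\id-P\tilde Q).
\end{equation}
For finite matrices this is a classical Pfaffian identity (cf.\ \cite{St}). Indeed, both sides are invariant under $(P,\tilde Q)\mapsto(SP\,\tp S,\ \tp S^{-1}\tilde QS^{-1})$ for invertible complex $S$. A generic pair of even size can be reduced in this way to $2\times2$ diagonal blocks, and for these the identity is immediate. The infinite case follows by truncation, the right side being a Fredholm determinant.

Let $\iota=\tp[1,0,0,\dots]$, and consider the linear system
\begin{equation}\label{eq:system}
Dp+Pq=2\iota,\qquad Dq+Qp=2\iota
\end{equation}
for summable sequences $p=(p_i)_{i\ge0}$ and $q=(q_i)_{i\ge0}$. Eliminate $q$ and use \eqref{eq:det}. If $\tau=0$, the homogeneous system has a nonzero solution. If $\tau\ne0$, it has none, and \eqref{eq:system} has the unique solution
\begin{align*}
p&=2(\id-D^{-1}PD^{-1}Q)^{-1}(\id-D^{-1}P)\iota,\\
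q&=2(\id-D^{-1}QD^{-1}P)^{-1}(\id-D^{-1}Q)\iota.
\end{align*}
The formula of this paper is
\begin{equation}\label{eq:formula}
f=(p_0-1)\,e_3+\sum_{i\ge1}(-1)^i\big(p_i\,e_{[i]}+q_i\,e_{[-i]}\big).
\end{equation}

We first relate \eqref{eq:system} to the loops. For $\varphi\in\cH$ and $c\in\R$ write
\[
\varphi^\pm(c)=\tp[\varphi_0+c,\,-\varphi_{\pm1},\,\varphi_{\pm2},\,-\varphi_{\pm3},\dots].
\]

\begin{Lemma}\label{lem:graph}
For $\varphi\in\cH$ and $c\in\R$,
\begin{align*}
F^{-1}\varphi\in ce_3+\cH_-&\iff D\varphi^+(-c)+P\varphi^-(c)=0,\\
G^{-1}\varphi\in ce_3+\cH_+&\iff D\varphi^-(-c)+Q\varphi^+(c)=0.
\end{align*}
\end{Lemma}

\begin{proof}
Put $\Pi(u)=F\Pi_+F^{-1}$ and $X=\lambda Z_+(\gamma_1')$. Since $X$ raises the degree in $\lambda$ by one, $(X\Pi_+-\Pi_+X)\psi=-\langle e_3,\psi\rangle Xe_3$ for all $\psi\in\cH$. Hence $\Pi'\varphi=-\langle Fe_3,\varphi\rangle(Fe_3)'$. Integrating from $\Pi(0)=\Pi_+$, we find that $\Pi(u)\varphi=0$ if and only if
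\begin{equation}\label{eq:graph}
\varphi_i=\sum_{j\ge0}(-1)^j\varphi_{-j}\int_0^ux_jx_i'\,du\qquad(i\ge1).
\end{equation}
The condition $F^{-1}\varphi\in ce_3+\cH_-$ consists of \eqref{eq:graph} and $\langle Fe_3,\varphi\rangle=c$. With $q=\varphi^-(c)$, the latter equation is $\varphi_0-c+(Pq)_0=0$. Assume that it holds. As $2\int_0^ux_jx_i'\,du=x_ix_j-P_{ij}$ for $i,j\ge1$, equation \eqref{eq:graph} becomes
\[
2\varphi_i=2\varphi_0x_i+(c-\varphi_0)x_i-\sum_{j\ge1}P_{ij}q_j=-(Pq)_i .
\]
This is the first equivalence. The second follows in the same way from $G\Pi_-G^{-1}$.
\end{proof}

\begin{Proposition}\label{prop:birkhoff}
At each $(u,v)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau\ne0$.
\item[(b)] The operator $T=(\id-\Pi_-)F^{-1}+\Pi_-G^{-1}$ is invertible on $\cH$.
\item[(c)] There are $V_\pm\in\cA^\pm$ of determinant $1$, with $V_+|_{\lambda=0}=\id$ and $V_-|_{\lambda=\infty}=\hat K$ for some $K\in\SL_2\R$, such that $FV_-=GV_+$.
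\end{enumerate}
In this case $\Phi=FV_-=GV_+$ is given by
\begin{equation}\label{eq:Phi}
\Phi e_3=T^{-1}e_3,\qquad\Phi w=\lambda\,T^{-1}(\lambda^{-1}w)\quad(w\in\R^2),
\end{equation}
and $\ff=\Phi e_3$ equals $(p_0-1)e_3+\sum_{i\ge1}(-1)^i(p_iE_i+q_iE_{-i})$. In particular, \eqref{eq:formula} is the value of $\ff$ at $\lambda=1$.
\end{Proposition}

\begin{proof}
(a)$\Rightarrow$(b). With respect to $\cH=(\R e_3\oplus\cH_+)\oplus\cH_-$, the diagonal blocks of $T$ are invertible. The other two blocks are compact, because they have finite rank when $F^{-1}$ and $G^{-1}$ are replaced by Laurent polynomials. So $T$ is Fredholm of index $0$. If $T\varphi=0$, then $F^{-1}\varphi\in\cH_-$ and $G^{-1}\varphi\in ce_3+\cH_+$ for some $c$. Computing $\langle\varphi,\varphi\rangle$ from each of these gives $0=c^2$. By Lemma \ref{lem:graph}, the pair $(\varphi^+(0),\varphi^-(0))$ solves the homogeneous system, so $\varphi=0$.

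(b)$\Rightarrow$(c). Define $\Phi\in\cA$ by \eqref{eq:Phi}, and put $V_-=F^{-1}\Phi$ and $V_+=G^{-1}\Phi$. By the definition of $T$ we have $V_\pm\in\cA^\pm$, with constant terms $V_+|_{\lambda=0}=\diag(1,1,c)$ and $V_-|_{\lambda=\infty}=\hat K$ for some $c$ and $K$. The series $\det V_+=\det V_-$ contains neither negative nor positive powers of $\lambda$, so it is the constant $c=\det K$. Computing $\langle\lambda\Phi w,\lambda^{-1}\Phi\tilde w\rangle$ from $GV_+$ and from $FV_-$ gives $\det[w,\tilde w]=\det[Kw,K\tilde w]$. Hence $c=\det K=1$.

(c)$\Rightarrow$(a). Let $(p,q)$ solve the homogeneous system. Put $c=(q_0-p_0)/2$, and let $\varphi\in\cH$ be determined by $p=\varphi^+(-c)$ and $q=\varphi^-(c)$. Lemma \ref{lem:graph} gives $F^{-1}\varphi\in ce_3+\cH_-$ and $G^{-1}\varphi\in-ce_3+\cH_+$. These two sets are preserved by $V_-^{-1}$ and $V_+^{-1}$ respectively, so $\Phi^{-1}\varphi$ lies in both. Hence $c=0$ and $\varphi=0$, that is, $p=q=0$.

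Finally, any factorization as in (c) satisfies $T(\Phi e_3)=e_3$ and $T(\lambda^{-1}\Phi w)=\lambda^{-1}w$, which is \eqref{eq:Phi}. Lemma \ref{lem:graph} with $c=1$ shows that $(p,q)=(\ff^+(1),\ff^-(1))$ solves \eqref{eq:system}.
\end{proof}

By \eqref{eq:Phi}, $\Phi$ and $K$ are continuous on the set $\{\tau\ne0\}$ and smooth within each cell. On the axes,
\begin{equation}\label{eq:axes}
\tau=1,\qquad K=\id,\qquad\Phi(u,0)=F(u),\qquad\Phi(0,v)=G(v).
\end{equation}

\subsection{Representation formula}

\begin{Lemma}\label{lem:derivative}
Suppose $\tau\ne0$, and evaluate $\Phi$ at $\lambda=1$. Then the map \eqref{eq:formula} satisfies $f=\Phi e_3$ and
\begin{gather}
\pd uf=\Phi K^{-1}\gamma_1',\qquad\pd vf=\Phi\gamma_2',\qquad\pd u\pd vf=\omega f,\label{eq:fufv}\\
\omega=\det[\pd uf,\pd vf,f]=\det[K^{-1}\gamma_1',\gamma_2']=-2\,\pd u\pd v\log|\tau|.\label{eq:omega}
\end{gather}
Moreover $\pd u^2f$ and $\pd v^2f$ lie in $\Phi(\R^2)$, and $A=\det[\gamma_1',\gamma_1'']$, $B=\det[\gamma_2'',\gamma_2']$.
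\end{Lemma}

\begin{proof}
We keep $\lambda$ free in the proof. We have
\[
\Phi^{-1}\pd u\Phi=V_+^{-1}\pd uV_+=\lambda V_-^{-1}Z_+(\gamma_1')V_-+V_-^{-1}\pd uV_-.
\]
The middle expression contains only positive powers of $\lambda$, and the last one contains no power above the first. The same argument applies to $\Psi=\Phi\hat K^{-1}$ in the variable $v$. We obtain
\[
\pd u\Phi=\lambda\Phi Z_+(K^{-1}\gamma_1'),\qquad\pd v\Psi=\lambda^{-1}\Psi Z_-(K\gamma_2').
\]
Since $\ff=\Phi e_3=\Psi e_3$, it follows that $\pd u\ff=\lambda\Phi K^{-1}\gamma_1'$ and $\pd v\ff=\lambda^{-1}\Psi K\gamma_2'=\lambda^{-1}\Phi\gamma_2'$. Differentiating again,
\[
\pd u\pd v\ff=\det[K^{-1}\gamma_1',\gamma_2']\,\ff,\qquad
\pd u^2\ff=\lambda\Phi\,\pd u(K^{-1}\gamma_1'),\qquad
\pd v^2\ff=\lambda^{-1}\Psi\,\pd v(K\gamma_2').
\]
This proves everything except the values of $A$ and $B$ and the last equality in \eqref{eq:omega}.

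These formulas show that $\det[\pd u\ff,\pd u^2\ff,\ff]=\lambda^2A$. As $\lambda\to\infty$ we have $F^{-1}\ff=e_3+O(\lambda^{-1})$ and $F^{-1}\pd u\ff=\lambda\gamma_1'+ce_3+O(\lambda^{-1})$ for some function $c$. Therefore
\[
F^{-1}\pd u^2\ff=\big(\pd u+\lambda Z_+(\gamma_1')\big)F^{-1}\pd u\ff=\lambda(\gamma_1''+c\gamma_1')+O(1).
\]
The coefficient of $\lambda^2$ in the determinant is thus $A=\det[\gamma_1',\gamma_1'']$. The value of $B$ is found likewise from $G^{-1}$ at $\lambda=0$.

Put $x=(x_i)_{i\ge0}$ and $M=\tilde Q(\id-P\tilde Q)^{-1}=(\id-\tilde QP)^{-1}\tilde Q$. The matrix $M$ is skew-symmetric, and $P'=x\,\tp x'-x'\,\tp x$. By \eqref{eq:det},
\[
\pd u\log|\tau|=-\tfrac12\tr(MP')=-\tp x'Mx.
\]
The system \eqref{eq:system} gives $q=2\iota-\tilde Q(2\iota-Pq)$. Since $\iota-P\iota=x$, this means $q-2\iota=-2Mx$. As $x_0'=0$, we get
\[
2\,\pd u\log|\tau|=\sum_{j\ge1}x_j'q_j=\langle(Fe_3)',\ff\rangle=\langle\lambda F\gamma_1',\ff\rangle .
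\]
Hence
$2\,\pd u\pd v\log|\tau|=\langle\lambda\gamma_1',\lambda^{-1}V_-\gamma_2'\rangle=-\det[\gamma_1',K\gamma_2']=-\omega$.
\end{proof}

\begin{Theorem}\label{thm:smooth}
Let $\gamma_1,\gamma_2$ be smooth plane curves. On the set where $\tau\ne0$ and $\pd u\pd v\log|\tau|\ne0$, the map \eqref{eq:formula} is an indefinite proper affine sphere with
\[
\omega=-2\,\pd u\pd v\log|\tau|,\qquad A=\det[\gamma_1',\gamma_1''],\qquad B=\det[\gamma_2'',\gamma_2'].
\]
Conversely, every indefinite proper affine sphere on $I_1\times I_2$ is, after a transformation in $\SL_3\R$, given by \eqref{eq:formula} on all of $I_1\times I_2$, and
\begin{equation}\label{eq:area}
\tau(u,v)=\exp\Big(-\frac12\int_0^u\!\!\int_0^v\omega\,dv\,du\Big).
\end{equation}
\end{Theorem}

\begin{proof}
The first part is Lemma \ref{lem:derivative}. For the converse let $W=[\pd uf,\omega^{-1}\pd vf,f]\in\SL_3\R$, and transform $f$ so that $W(0,0)=\id$. The definition of an affine sphere gives
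\[
W^{-1}\pd uW=\diag(k_1,0)+Z_+(e_1),\qquad W^{-1}\pd vW=\diag(k_2,0)+Z_-(\omega e_2)
\]
with trace-free $2\times2$ matrices $k_1,k_2$. Solve $K_1'=-k_1(u,0)K_1$ and $K_2'=-k_2(0,v)K_2$ with initial value $\id$. Define the curves by $\gamma_1'=K_1^{-1}e_1$ and $\gamma_2'=\omega(0,v)K_2^{-1}e_2$. Then $W(u,0)\hat K_1$ and $W(0,v)\hat K_2$ solve \eqref{eq:FG} at $\lambda=1$. By \eqref{eq:axes}, the map $\tilde f$ given by \eqref{eq:formula} agrees with $f$ on the axes.

Consider a compact rectangle with a corner at the origin on which $\tau\ne0$. There both maps solve $\pd u\pd vf=\det[\pd uf,\pd vf,f]\,f$. Their difference $r$ vanishes on the axes and satisfies $|\pd u\pd vr|\le C(|r|+|\pd ur|+|\pd vr|)$, so $r=0$ by Gronwall's inequality. Then \eqref{eq:omega} and \eqref{eq:axes} give \eqref{eq:area} on this rectangle.

Now fix $(u,v)$, and consider the rectangles with opposite corners $(0,0)$ and $(tu,tv)$, where $0\le t\le1$. The set of $t$ for which $\tau$ has no zero on the rectangle is open and contains $0$. It is also closed, because \eqref{eq:area} bounds $\tau$ away from zero uniformly in $t$. Hence it contains $t=1$.
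\end{proof}

\begin{Remark}
Replace the curves by $t\gamma_1$ and $t\gamma_2$. Then $x_i$ and $y_i$ are multiplied by $t^{d(i)}$, and \eqref{eq:system} gives $f=e_3+t(\gamma_1+\gamma_2)+t^2ze_3+O(t^3)$ with
\[
z=\det[\gamma_1,\gamma_2]+\int_0^u\det[\gamma_1,\gamma_1']\,du-\int_0^v\det[\gamma_2,\gamma_2']\,dv.
\]
So $\diag(t^{-1},t^{-1},t^{-2})(f-e_3)$ tends to Blaschke's improper affine sphere $\gamma_1+\gamma_2+ze_3$ as $t\to0$. For polygons the limit is the formula of \cite[Corollary 2.7]{KM}.
\end{Remark}

\section{Discrete indefinite proper affine spheres}\label{sc:discrete}

\subsection{Definitions}

Fix lattice intervals $\epsilon,\delta>0$. A \emph{rectangle} $R\subset\Z^2$ is a product of two sets of consecutive integers, finite or infinite, each with at least two elements. A map $f\colon R\to\R^3$, $(n,m)\mapsto f^m_n$, is a \emph{discrete indefinite proper affine sphere} if it has two properties. First, each point $f^m_n$ is coplanar with its horizontal and vertical neighbors. Second, on each elementary quadrilateral there is a number $h^m_n\ne0,1$ such that
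\begin{equation}\label{eq:defn}
f^{m+1}_{n+1}+f^m_n=h^m_n(f^m_{n+1}+f^{m+1}_n),\qquad\det[f^m_{n+1},f^{m+1}_n,f^m_n]=2(1-1/h^m_n).
\end{equation}
This is the definition in \cite[Section 2.1]{KM} for $H=-1$, including the volume condition imposed there; the function $g$ of that paper is $1/h$. The data $\omega$, $A$, $B$, which solve the discrete Tzitzeica equation, are given by $\epsilon\delta\,\omega^m_n=2(h^m_n-1)$ and
\begin{equation}\label{eq:dAB}
\begin{split}
\epsilon^3A^m_n&=h^m_n\det[f^m_n-f^m_{n-1},\,f^m_{n+1}-f^m_n,\,f^m_n],\\
\delta^3B^m_n&=h^m_n\det[f^{m+1}_n-f^m_n,\,f^m_n-f^{m-1}_n,\,f^m_n].
\end{split}
\end{equation}

Choose any corner of a quadrilateral. We write $f$ for the value at this corner, and $f^\hh$, $f^\vv$, $f^\dd$ for the values at the corners horizontally, vertically and diagonally across from it. The same notation is used for other functions. Then \eqref{eq:defn} is equivalent to
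\begin{equation}\label{eq:corner}
f+f^\dd=\eta\,(f^\hh+f^\vv),\qquad\det[f^\hh,f^\vv,f]=2(1-1/\eta),
\end{equation}
where $\eta=h^m_n$ at the corners $(n,m)$ and $(n+1,m+1)$, and $\eta=1/h^m_n$ at the other two.

\subsection{Representation formula}

Let $\gamma^1_n$ and $\gamma^2_m$ be arbitrary discrete plane curves with $\gamma^1_0=\gamma^2_0=0$, and write $\Delta\gamma_n=\gamma_{n+1}-\gamma_n$. We apply Section \ref{sc:smooth} to the polygons with $\gamma_1(\epsilon n)=\gamma^1_n$ and $\gamma_2(\delta m)=\gamma^2_m$, parametrized linearly on each edge. At the vertices, \eqref{eq:FG} becomes
\begin{equation}\label{eq:dFG}
F_{n+1}=F_n\exp\big(\lambda Z_+(\Delta\gamma^1_n)\big),\qquad
G_{m+1}=G_m\exp\big(\lambda^{-1}Z_-(\Delta\gamma^2_m)\big),
\end{equation}
with $F_0=G_0=\id$ and $\exp X=\id+X+X^2/2$. Along an edge, $(Fe_3)'=\lambda F\gamma_1'$ is constant, because $Z_+(w)w=0$. Thus $x$ is affine on each edge, and so is $y$. Hence $P(0)=Q(0)=0$ and
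\begin{equation}\label{eq:dPQ}
\begin{split}
P_{ij}(n+1)&=P_{ij}(n)+x_i(n)x_j(n+1)-x_j(n)x_i(n+1),\\
Q_{ij}(m+1)&=Q_{ij}(m)+y_i(m)y_j(m+1)-y_j(m)y_i(m+1).
\end{split}
\end{equation}
For $n\ne0$ the polynomial $F_ne_3$ has degree at most $2|n|-1$, so $x_i(n)=0$ for $i\ge3|n|$. The same holds for $y$. Therefore \eqref{eq:tau}, \eqref{eq:system} and \eqref{eq:formula} are \emph{finite}: only indices up to $3\max(|n|,|m|)$ are needed. We denote the values of $\tau$ and $f$ at $(\epsilon n,\delta m)$ by $\tau^m_n$ and $f^m_n$, and put
\begin{equation}\label{eq:theta}
\theta^m_n=2\big(\tau^m_{n+1}\tau^{m+1}_n-\tau^m_n\tau^{m+1}_{n+1}\big).
\end{equation}

\begin{Lemma}\label{lem:bilinear}
The quantities $\tau^m_n$ and $\tau^m_nf^m_n$ are polynomials in the vertices of the two curves. On each cell, $\tau$ and $\tau f$ are polynomials in $(u,v)$ of degree at most one in each variable.
\end{Lemma}

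\begin{proof}
After truncation, \eqref{eq:system} reads
\[
\Omega\begin{bmatrix}q\\p\end{bmatrix}=\begin{bmatrix}2\iota\\-2\iota\end{bmatrix},\qquad
\Omega=\begin{bmatrix}P&D\\-D&-Q\end{bmatrix}.
\]
By \eqref{eq:det} we have $\Pf\Omega=\pm\tau\det D$. Up to sign, the entries of $(\Pf\Omega)\,\Omega^{-1}$ are Pfaffians of principal submatrices of $\Omega$. So $\tau$ and $\tau f$ are linear combinations, with constant coefficients, of Pfaffians of principal submatrices. This gives the first claim. On an edge starting at $u_0$ we have $P(u)=P(u_0)+(u-u_0)P'$, where $P'$ is a constant skew-symmetric matrix of rank at most two. Each of these Pfaffians is therefore affine in $u$. The same argument applies to $v$.
\end{proof}

\begin{Lemma}\label{lem:corner}
Choose a corner of a cell at which $\tau\ne0$. Evaluate $\Phi$ and $K$ there, with $\lambda=1$. Let $w^\hh$ and $w^\vv$ be the increments of $\gamma^1$ and $\gamma^2$ from this corner to the adjacent ones. Then
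\begin{equation}\label{eq:c1}
\tau^2\det[K^{-1}w^\hh,w^\vv]=2(\tau^\hh\tau^\vv-\tau\tau^\dd).
\end{equation}
If also $\tau^\hh\tau^\vv\ne0$, then
\begin{gather}
\tau^\hh(f^\hh-f)=\tau\,\Phi K^{-1}w^\hh,\qquad\tau^\vv(f^\vv-f)=\tau\,\Phi w^\vv,\label{eq:c2}\\
\det[f^\hh,f^\vv,f]=2\Big(1-\frac{\tau\tau^\dd}{\tau^\hh\tau^\vv}\Big).\label{eq:c3}
\end{gather}
If in addition $\tau^\dd\ne0$, then
\begin{equation}\label{eq:c4}
\tau\tau^\dd(f+f^\dd)=\tau^\hh\tau^\vv(f^\hh+f^\vv).
\end{equation}
\end{Lemma}

\begin{proof}
Parametrize the cell affinely by $(s,t)\in[0,1]^2$, with the chosen corner at the origin. Then \eqref{eq:fufv} and \eqref{eq:omega} hold in $(s,t)$, with $w^\hh,w^\vv$ in place of $\gamma_1',\gamma_2'$. If $a$ and $b$ have degree at most one in each variable, then at the origin
\begin{align*}
a_sb-ab_s&=a^\hh b-ab^\hh,\\
a_{st}b-a_sb_t-a_tb_s+ab_{st}&=a^\dd b+ab^\dd-a^\hh b^\vv-a^\vv b^\hh,
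\end{align*}
where subscripts denote derivatives. By Lemma \ref{lem:bilinear} we may take $b=\tau$, and $a=\tau$ or $a=\tau f$. The second identity with $a=\tau$, together with \eqref{eq:omega}, gives \eqref{eq:c1}. The first identity with $a=\tau f$, and its analogue in $t$, give \eqref{eq:c2}. Equation \eqref{eq:c3} follows from these two, since $\det\Phi=1$. Finally, for $a=\tau f$ the left side of the second identity is $\tau^2\big(f_{st}+2(\log|\tau|)_{st}f\big)=0$, which gives \eqref{eq:c4}.
\end{proof}

In particular, if $\tau^m_n\ne0$ and $K$ is taken at $(n,m)$, then \eqref{eq:c1} gives
\begin{equation}\label{eq:thetaK}
\theta^l_k=(\tau^m_n)^2\det[K^{-1}\Delta\gamma^1_k,\Delta\gamma^2_l]\qquad(k=n-1,n;\ \ l=m-1,m).
\end{equation}
We can now prove the main theorem.

\begin{Theorem}[Representation formula]\label{thm:main}
Let $\gamma^1,\gamma^2$ be discrete plane curves with $\gamma^1_0=\gamma^2_0=0$. Define $x$, $y$, $P$, $Q$ by \eqref{eq:dFG}, \eqref{eq:xy}, \eqref{eq:dPQ}, and define $\tau$ and $f$ by \eqref{eq:tau}, \eqref{eq:system}, \eqref{eq:formula}. Let $R$ be a rectangle such that $\tau$ has no zero on its vertices and $\theta$ has no zero on its quadrilaterals. Then $f$ is a discrete indefinite proper affine sphere on $R$, with the data
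\begin{equation}\label{eq:data}
\begin{split}
\epsilon\delta\,\omega^m_n&=\frac{\theta^m_n}{\tau^m_n\tau^{m+1}_{n+1}},\\
\epsilon^3A^m_n&=\frac{\tau^m_n\tau^{m+1}_n}{\tau^m_{n-1}\tau^{m+1}_{n+1}}\det[\Delta\gamma^1_{n-1},\Delta\gamma^1_n],\\
\delta^3B^m_n&=\frac{\tau^m_n\tau^m_{n+1}}{\tau^{m-1}_n\tau^{m+1}_{n+1}}\det[\Delta\gamma^2_m,\Delta\gamma^2_{m-1}].
\end{split}
\end{equation}

Conversely, let $f$ be a discrete indefinite proper affine sphere on a rectangle $R\ni(0,0)$. After a transformation in $\SL_3\R$, it is given by \eqref{eq:formula} at every vertex of $R$, for a pair of curves whose $\tau$ and $\theta$ have no zeros on $R$. On the two factors of $R$, these curves are unique up to a common transformation in $\SL_2\R$.
\end{Theorem}

\begin{proof}
By \eqref{eq:c2}, all neighbors of $f^m_n$ lie in the plane $f^m_n+\Phi(\R^2)$. Equations \eqref{eq:c3} and \eqref{eq:c4} are \eqref{eq:defn} with
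\[
h^m_n=\frac{\tau^m_{n+1}\tau^{m+1}_n}{\tau^m_n\tau^{m+1}_{n+1}},
\]
and $h^m_n\ne1$ because $\theta^m_n\ne0$. This gives $\omega$. Substituting \eqref{eq:c2} into \eqref{eq:dAB} and using $\det K=\det\Phi=1$ gives $A$ and $B$.

Conversely, let $f$ be given. By \eqref{eq:corner}, the vectors $f,f^\hh,f^\vv$ are linearly independent at every corner. So each vertex has a unique linear form $\nu$ which equals $1$ on the vertex and on its neighbors. These forms satisfy the dual Lelieuvre relations of \cite{BS2},
\begin{equation}\label{eq:lelieuvre}
\nu^\hh=\nu-\det[f,f^\hh,\,\cdot\,],\qquad\nu^\vv=\nu+\det[f,f^\vv,\,\cdot\,].
\end{equation}
Indeed, the right side of the first relation equals $1$ on $f$ and on $f^\hh$. By \eqref{eq:corner}, its value on $f^\dd$ is $(2\eta-1)-2(\eta-1)=1$. These three vectors form a basis, on which $\nu^\hh$ also equals $1$. The second relation is checked in the same way.

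Transform $f$ by an element of $\SL_3\R$ so that $f^0_0=e_3$ and $\nu^0_0=\tp e_3$. In the rest of the proof $\lambda=1$. We construct $\gamma^1$ by induction on $|n|$ so that
\begin{equation}\label{eq:induction}
F_ne_3=f^0_n,\qquad\tp e_3F_n^{-1}=\nu^0_n.
\end{equation}
Suppose this holds for $n$. Then $w=F_n^{-1}(f^0_{n\pm1}-f^0_n)$ lies in $\R^2$. Put $\gamma^1_{n\pm1}=\gamma^1_n+w$, so that $F_{n\pm1}=F_n\exp Z_+(w)$. We get $F_{n\pm1}e_3=F_n(e_3+w)=f^0_{n\pm1}$. Moreover $\tp e_3\exp(-Z_+(w))=\tp e_3-\det[e_3,w,\,\cdot\,]$, and therefore
\[
\tp e_3F_{n\pm1}^{-1}=\nu^0_n-\det[f^0_n,f^0_{n\pm1},\,\cdot\,]=\nu^0_{n\pm1}.
\]
The curve $\gamma^2$ is constructed likewise from $Z_-$ and the second relation in \eqref{eq:lelieuvre}.

Let $\tilde f$ be the map \eqref{eq:formula} for these curves. We show by induction on $|n|+|m|$ that $\tau^m_n\ne0$ and $\tilde f^m_n=f^m_n$. On the axes this follows from \eqref{eq:axes}. Any other vertex is the diagonal corner of a quadrilateral whose remaining three corners have already been treated. Comparing \eqref{eq:c3} with \eqref{eq:corner} gives $\tau\tau^\dd=\tau^\hh\tau^\vv/\eta$, so $\tau^\dd\ne0$. Then \eqref{eq:c4} gives $\tilde f^\dd=\eta(f^\hh+f^\vv)-f=f^\dd$. Since $\eta\ne1$, the value of $\theta$ on this quadrilateral is not zero.

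For uniqueness, note that any sphere given by \eqref{eq:formula} has $f^0_0=e_3$ and $\nu^0_0=\tp e_3$. These conditions fix the transformation in $\SL_3\R$ up to a factor $\hat K$ with $K\in\SL_2\R$. Once it is fixed, the equations $F_ne_3=f^0_n$ and $G_me_3=f^m_0$ determine the curves. Replacing $f$ by $\hat Kf$ replaces them by $K\gamma^1$ and $K\gamma^2$.
\end{proof}

\subsection{Normalized potentials and singularities}

We now return to the construction in \cite[Theorem 2.2]{KM} with $H=-1$, writing $\mu$ for its loop parameter. Let $L(b)$ be the identity matrix with $b$ added in position $(2,1)$, and let $U(s)=\tp L(s)$. The normalized potentials are sequences $\alpha_n,\beta_n,\rho_m,\sigma_m$, with $\alpha$ and $\rho$ nowhere zero. The loops $F^+_n$ and $G^-_m$ of that theorem are defined by $F^+_0=G^-_0=\id$ and by recursions which factor as
\begin{align*}
F^+_{n+1}&=F^+_n\exp\big(\mu\epsilon\alpha_{n+1}Z_+(e_1)\big)\,L(\mu\epsilon\beta_{n+1}),\\
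G^-_{m+1}&=G^-_m\exp\big(\mu^{-1}\delta\rho_{m+1}Z_-(e_2)\big)\,U(\mu^{-1}\delta\sigma_{m+1}).
\end{align*}
One then seeks a Birkhoff decomposition
\begin{equation}\label{eq:KM}
(G^-_m)^{-1}F^+_n=V^+(V^-)^{-1}
\end{equation}
in the twisted loop group of \cite{KM}, which we take to consist of absolutely convergent Fourier series. Here $V^+=\id+O(\mu)$ and $V^-=\diag(k,k^{-1},1)+O(\mu^{-1})$ for some $k\ne0$. Up to a constant element of $\SL_3\R$, the surface is $F^+_nV^-e_3$ at $\mu=1$.

Define $b_n$ and $s_m$ by $b_0=s_0=0$, $b_n-b_{n-1}=\epsilon\beta_n$ and $s_m-s_{m-1}=\delta\sigma_m$. Define two curves by
\begin{equation}\label{eq:curves}
\Delta\gamma^1_n=\epsilon\alpha_{n+1}\begin{bmatrix}1\\b_n\end{bmatrix},\qquad
\Delta\gamma^2_m=\delta\rho_{m+1}\begin{bmatrix}s_m\\1\end{bmatrix}.
\end{equation}

\begin{Corollary}\label{cor:KM}
For any $(n,m)\in\Z^2$, the decomposition \eqref{eq:KM} exists if and only if $\tau^m_n\theta^m_n\ne0$. In that case $F^+_nV^-e_3|_{\mu=1}$ is the point $f^m_n$ of \eqref{eq:formula}. The cubic form of the resulting sphere is
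\[
A^m_n=\alpha_{n+1}\alpha_n\beta_n\frac{\tau^m_n\tau^{m+1}_n}{\tau^m_{n-1}\tau^{m+1}_{n+1}},\qquad
B^m_n=\rho_{m+1}\rho_m\sigma_m\frac{\tau^m_n\tau^m_{n+1}}{\tau^{m-1}_n\tau^{m+1}_{n+1}}.
\]
Up to $\SL_3\R$, every discrete indefinite proper affine sphere on $\Z^2$ comes from potentials for which \eqref{eq:KM} exists at all points of $\Z^2$.
\end{Corollary}

\begin{proof}
Conjugate by $\diag(\mu^{1/2},\mu^{-1/2},1)$ and put $\lambda=\mu^{3/2}$. This identifies with $\cA$ the algebra of real loops whose $(i,j)$ entry contains only powers $\mu^l$ with $l\equiv i-j\pmod3$, which is the twisting of order three in \cite{KM}. Since $L(b)Z_+(e_1)L(-b)=Z_+(e_1+be_2)$ and $U(s)Z_-(e_2)U(-s)=Z_-(se_1+e_2)$, the loops $F^+_n$ and $G^-_m$ become $F_nL(b_n)$ and $G_mU(s_m)$.

The normalization of $V^+$ becomes the condition that it lie in $\cA^+$ with constant term of the form $L(*)$. That of $V^-$ becomes the condition that it lie in $\cA^-$ with constant term $\hat K_0$, where $K_0\in\SL_2\R$ is upper triangular. The other twisting condition of \cite{KM} passes from a loop to its factors automatically, by uniqueness of the Birkhoff decomposition.

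Hence \eqref{eq:KM} exists if and only if two conditions hold. First, Proposition \ref{prop:birkhoff}(c) must hold, that is, $\tau^m_n\ne0$. Second, the constant matrix $U(-s_m)\hat K^{-1}L(b_n)$ must have the form $L(*)\hat K_0^{-1}$, that is, its $(1,1)$ entry must be nonzero. By \eqref{eq:thetaK} this entry is
\[
\det\big[K^{-1}(e_1+b_ne_2),\,s_me_1+e_2\big]=\frac{\theta^m_n}{\epsilon\delta\,\alpha_{n+1}\rho_{m+1}(\tau^m_n)^2}.
\]
The image of $F^+_nV^-$ differs from $\Phi$ by a constant right factor that fixes $e_3$, so the third columns agree at $\mu=1$. The formulas for $A$ and $B$ are \eqref{eq:data}.

Finally, let a sphere on $\Z^2$ be given, and take its curves from Theorem \ref{thm:main}. By \eqref{eq:axes} and \eqref{eq:thetaK},
\begin{equation}\label{eq:boundary}
\theta^0_n=\det[\Delta\gamma^1_n,\Delta\gamma^2_0],\qquad\theta^m_0=\det[\Delta\gamma^1_0,\Delta\gamma^2_m],
\end{equation}
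and these numbers are nonzero. Use $\SL_2\R$ to make $\Delta\gamma^1_0$ parallel to $e_1$ and $\Delta\gamma^2_0$ parallel to $e_2$. Then the curves have the form \eqref{eq:curves}, with $\alpha$ and $\rho$ nowhere zero.
\end{proof}

Note that \eqref{eq:formula} still gives a finite point where $\theta^m_n=0$ and $\tau^m_n\ne0$, although \eqref{eq:KM} fails there.

\begin{Corollary}\label{cor:regular}
\leavevmode
\begin{enumerate}
\item For all pairs of curves outside a countable union of algebraic hypersurfaces, \eqref{eq:formula} is a discrete indefinite proper affine sphere on all of $\Z^2$.
\item Suppose that, for all $n,m\ge0$,
\begin{gather*}
\det[\Delta\gamma^1_n,\Delta\gamma^2_0]<0,\qquad\det[\Delta\gamma^1_0,\Delta\gamma^2_m]<0,\\
\det[\Delta\gamma^1_n,\Delta\gamma^1_{n+1}]\,\det[\Delta\gamma^2_m,\Delta\gamma^2_{m+1}]\ge0.
\end{gather*}
Then $\tau>0$ and $\theta<0$ on the quadrant $n,m\ge0$, so that \eqref{eq:formula} is a discrete indefinite proper affine sphere there. In terms of potentials, it suffices that $\alpha_n\rho_m<0$ and $\beta_n\sigma_m\le0$ for all $n,m\ge1$.
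\end{enumerate}
\end{Corollary}

\begin{proof}
Up to terms of higher degree in the vertices, $\tau^m_n=1-\frac12\det[\gamma^1_n,\gamma^2_m]$ and $\theta^m_n=\det[\Delta\gamma^1_n,\Delta\gamma^2_m]$. So these polynomials are not identically zero, which proves (1).

Where $\tau^m_n\ne0$, equation \eqref{eq:thetaK} and the Pl\"ucker relation for four plane vectors give
\begin{equation}\label{eq:plucker}
\theta^m_n\theta^{m-1}_{n-1}=\theta^{m-1}_n\theta^m_{n-1}
+\det[\Delta\gamma^1_{n-1},\Delta\gamma^1_n]\det[\Delta\gamma^2_{m-1},\Delta\gamma^2_m]\,(\tau^m_n)^4 .
\end{equation}
This is a form of the trilinear equation of \cite{BS1,BS2}. On the two boundary rays of the quadrant we have $\tau=1$, and $\theta<0$ by \eqref{eq:boundary}. We proceed by induction on $n+m$. For $n,m\ge1$, equation \eqref{eq:theta} at $(n-1,m-1)$ gives $\tau^m_n>0$, and then \eqref{eq:plucker} gives $\theta^m_n<0$. The statement on potentials follows from \eqref{eq:curves}.
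\end{proof}

\subsection{Continuum limit and examples}

\begin{Theorem}\label{thm:limit}
Let $\gamma_1,\gamma_2$ be smooth plane curves on compact intervals $I_1,I_2$, and let $\tau$, $f$ be given by \eqref{eq:tau}, \eqref{eq:formula}. Let $\tau^m_n$ and $f^m_n$ belong to the discrete curves $\gamma^1_n=\gamma_1(\epsilon n)$ and $\gamma^2_m=\gamma_2(\delta m)$. For every compact set $S\subset\{\tau\ne0\}$ there is a constant $C$ such that, for all sufficiently small $\epsilon$ and $\delta$, we have $\tau^m_n\ne0$ and
\[
|f^m_n-f(\epsilon n,\delta m)|\le C(\epsilon^2+\delta^2)\qquad\text{whenever }(\epsilon n,\delta m)\in S.
\]
In particular, every indefinite proper affine sphere on $I_1\times I_2$ is approximated on the whole rectangle, with this error, by discrete indefinite proper affine spheres.
\end{Theorem}

\begin{proof}
Let $\tilde\gamma_1,\tilde\gamma_2$ be the inscribed polygons through the lattice points and the end points of the intervals, and mark their objects with a tilde. Then $r=\tilde\gamma_1-\gamma_1$ is $O(\epsilon^2)$, and $\tilde\gamma_1'$ is bounded. So $\tilde F^{\pm1}$ and their derivatives are bounded in $\cA$, uniformly in $u$ and $\epsilon$. Integrating $(\tilde FF^{-1})'=\lambda\tilde FZ_+(r')F^{-1}$ by parts gives
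\[
\tilde FF^{-1}-\id=\lambda\tilde FZ_+(r)F^{-1}-\lambda\int_0^u\big(\tilde F'Z_+(r)F^{-1}+\tilde FZ_+(r)(F^{-1})'\big)\,du=O(\epsilon^2).
\]
Similarly $\tilde GG^{-1}-\id=O(\delta^2)$. Hence $\tilde T-T=O(\epsilon^2+\delta^2)$ in operator norm. By Proposition \ref{prop:birkhoff} and compactness, $T^{-1}$ is bounded on $S$. So for small $\epsilon$ and $\delta$ the operator $\tilde T$ is invertible on $S$, and $\tilde T^{-1}-T^{-1}=O(\epsilon^2+\delta^2)$. By the same proposition, $\tilde\tau\ne0$ on $S$, and $\tilde\Phi-\Phi$ and $\tilde K-K$ are $O(\epsilon^2+\delta^2)$ there. The third column of $\tilde\Phi-\Phi$ at $\lambda=1$ gives the estimate.

For the last statement, Theorem \ref{thm:smooth} provides the curves and allows $S=I_1\times I_2$. By \eqref{eq:thetaK} and \eqref{eq:omega},
\[
\frac{\theta^m_n}{\epsilon\delta(\tau^m_n)^2}=\omega(\epsilon n,\delta m)+O(\epsilon+\delta).
\]
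This is nonzero for small $\epsilon$ and $\delta$, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{Remark}
On a cell where $\tau$ has no zero and $\theta\ne0$, the map \eqref{eq:formula} of two polygons is an affine sphere with $A=B=0$, hence a piece of a quadric. Its tangent plane $f+\Phi(\R^2)$ is continuous across the edges. So the formula also produces interpolating quadrics of the kind studied in \cite{HR,VC2}. The proof above shows that this piecewise quadric surface converges uniformly on $S$, with the same error.
\end{Remark}

\begin{Example}
Let $\gamma^1$ be arbitrary, and let $\gamma^2_m=t_mw$ lie on a line. Above the diagonal, only the entries $Q_{01}$ and $Q_{02}$ of $Q$ can be nonzero. The function $\tau f$ is affine along the line, so \eqref{eq:axes} and \eqref{eq:fufv} give, at $\lambda=1$,
\[
\tau^m_n=1-\tfrac12\det[\gamma^1_n,\gamma^2_m],\qquad f^m_n=F_n\Big(e_3+\frac{\gamma^2_m}{\tau^m_n}\Big).
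\]
These surfaces are ruled. By Theorem \ref{thm:main}, they include all discrete indefinite proper affine spheres with $B=0$.
\end{Example}

\begin{Example}
For arbitrary curves, put
\[
a=\det[\Delta\gamma^1_0,\Delta\gamma^2_0],\qquad
\kappa=\det[\Delta\gamma^1_0,\Delta\gamma^1_1]\det[\Delta\gamma^2_0,\Delta\gamma^2_1].
\]
The matrices $P(2)$ and $Q(2)$ have rank at most two, and \eqref{eq:tau} gives
\[
\tau^2_2=1-\tfrac12\det[\gamma^1_2,\gamma^2_2]+\kappa\Big(\frac34-\frac38a+\frac1{16}a^2\Big).
\]
Take the discrete parabolas with $\Delta\gamma^1_n=\tp[1,n]$ and $\Delta\gamma^2_m=\tp[m,-1]$. They satisfy the hypothesis of Corollary \ref{cor:regular}(2), so they generate a discrete indefinite proper affine sphere on the whole quadrant $n,m\ge0$. Here $a=-1$, $\kappa=1$ and $\tau^2_2=75/16$. The recursions \eqref{eq:theta} and \eqref{eq:plucker} lead to the same value, through $\tau^1_1=3/2$, $\tau^1_2=\tau^2_1=2$ and $\theta^1_1=-97/16$.
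\end{Example}

\end{document}
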